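# Rough distances suffice to triangulate manifolds, except in dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a polynomial-time algorithm that reconstructs a manifold up to homeomorphism without assuming that the manifold is smooth or that the distances between the sample points are accurate. The manifold only needs charts with a known modulus of continuity. The distances may be distorted by any known modulus, for example by an arbitrarily large constant factor. In dimensions at most three, the algorithm outputs a faithful triangulation in time linear in the size of the distance matrix. In dimensions at least five, it also solves one sparse linear system over $\mathbb F_2$, and either outputs a faithful triangulation of linear size or reports that no combinatorial triangulation exists. The linear system cannot be avoided. In dimension four the same data still determine the manifold, but no computable function of the sample size bounds the size of a faithful triangulation, even when one exists. The constants in the algorithm are not explicit.

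## 1 Introduction

We describe an algorithm that triangulates a manifold from a matrix of rough distances between sample points. Previous algorithms with a homeomorphism guarantee rely on small pieces of the sample being almost isometric to pieces of Euclidean space. This fails if the manifold has corners. It also fails for a smooth manifold if the distances are only known up to a factor of two. Our aim is to determine how much of reconstruction survives without this assumption.

Smooth submanifolds of positive reach were triangulated by Cheng, Dey and Ramos [CDR05], by Boissonnat, Guibas and Oudot [BGO09], by Boissonnat and Ghosh [BG14], and more recently by Attali and Lieutier [AL22]. Boissonnat, Dyer, Ghosh and Oudot [BDGO17] showed that coordinates can be discarded, since a weighted witness complex built from the distance matrix is a faithful reconstruction. They allow a relative error in the distances, but it must tend to zero with the sampling radius. Fefferman, Ivanov, Kurylev, Lassas and Narayanan [FIKLN20] rebuild an abstract Riemannian manifold from a metric space whose small balls are close to Euclidean balls.

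Some non-smooth objects have been treated as well, namely Lipschitz surfaces with a small Lipschitz constant [BO06] and manifolds whose transition functions are nearly isometric [BDG18]. Under weaker hypotheses, the available guarantees concern the homotopy type [CCL09]. Topologists have long known that the homeomorphism type is stable under very weak conditions [CK70, GPW90, Fer94], but their theorems produce neither a triangulation nor a running time.

### Our contributions

We replace the reach by an arbitrary modulus of continuity, which bounds both the distortion of the charts and the distortion of the measured distances. For a sufficiently dense sample of $n$ points on an $m$-manifold, the difficulty of reconstruction then depends on $m$ as follows.

- If $m\le 3$, a faithful triangulation with $O(n)$ simplices can be computed in time $O(n^2)$ (Theorem 14).
- If $m\ge5$, the same holds after solving one sparse linear system over $\mathbb F_2$, which is solvable exactly when the manifold has a combinatorial triangulation (Theorem 14). Conversely, every linear system over $\mathbb F_2$ can be encoded in such a sample (Theorem 19).
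- If $m=4$, the data determine the manifold (Corollary 12), but faithful triangulations can be larger than any computable function of $n$ (Theorem 20).

To our knowledge the positive result is new even for smooth submanifolds. For them it shows that an unweighted proximity graph is enough (Corollary 21).

The central notion is the *type* of a sample point, which is the finite pattern that the matrix forms around it. We prove that the manifold has an atlas whose transition functions are determined exactly by the types.

The chart-by-chart correction in that proof comes from Cheeger and Kister [CK70]. The passage to $M\times\mathbb R^s$ in Appendix A is a standard device of Kirby and Siebenmann [KS77]. In Appendix B, the use of Furuta's inequality in finite covers follows Bohr [Boh02], and the idea of encoding a word in a central involution is borrowed from Slofstra [Slo19].

## 2 Definitions and preliminaries

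### 2.1 General notations

We write $\mathbb B_t$ for the open ball of radius $t$ about the origin of $\mathbb R^m$, and $\overline{\mathbb B}_t$ for its closure. In a metric space, $B(x,t)$ is an open ball and $C^\beta$ is the open $\beta$-neighbourhood of a set $C$.

Manifolds are topological and have no boundary unless we say otherwise. A *triangulation* is always combinatorial, so a manifold is triangulable exactly when it has a piecewise linear (PL) structure. *Near* a set means on some open neighbourhood of it.

A *modulus* is an increasing homeomorphism $\omega$ of $[0,\infty)$ with $\omega(t)\ge t$. A map $\phi$ between metric spaces is an *$\omega$-embedding* if, for all $x$ and $y$,
$$d(\phi x,\phi y)\le\omega(d(x,y))\qquad\text{and}\qquad d(x,y)\le \omega(d(\phi x,\phi y)).$$

### 2.2 Regular manifolds and rough samples

**Definition 1 (Regular manifold).** A compact $m$-manifold $M$ with a compatible metric $d$ is *$\omega$-regular* if every $p\in M$ admits an $\omega$-embedding $\theta_p:\overline{\mathbb B}_1\to M$ with $\theta_p(0)=p$ whose image contains $B(p,1)$.

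The unit of length plays the role of the reach. After rescaling, each of the following families is regular for a single linear modulus:

- submanifolds with a lower bound on the reach;
- Riemannian manifolds with bounds on the curvature and the injectivity radius;
- submanifolds that are Lipschitz graphs at a fixed scale with a fixed constant, however large.

Any one compact manifold, with any compatible metric, becomes regular for some modulus after rescaling.

**Definition 2 (Instance).** An *$\varepsilon$-instance* consists of an $\omega$-regular $m$-manifold $M$, a finite ordered set $W\subset M$ that is $\varepsilon$-dense in $M$, and a symmetric non-negative matrix $a$ on $W$ such that
$$\min\{a(x,y),1\}\le\omega(d(x,y))+\varepsilon,\qquad \min\{d(x,y),1\}\le\omega(a(x,y))+\varepsilon. \tag{1}$$

The algorithm receives only $a$, which need not satisfy the triangle inequality. We put $n=\#W$.

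**Definition 3 (Faithful triangulation).** An *$\eta$-faithful triangulation* is a combinatorial manifold $K$ with a map $\ell$ from its vertices to $W$, such that some homeomorphism $|K|\to M$ sends the closed star of every vertex $v$ into $B(\ell(v),\eta)$.

### 2.3 Homeomorphisms and PL structures

We use four classical results.

**Theorem 4 (Edwards and Kirby [EK71, Thm. 5.1]).** *For all $\beta,\gamma>0$ there is $\delta>0$ with the following property. Let $C\subset\overline{\mathbb B}_3$ be compact, and let $e:C^\beta\to\mathbb R^m$ be an embedding that moves points by less than $\delta$. Then some homeomorphism of $\mathbb R^m$ agrees with $e$ on $C$, is the identity outside $C^\beta$, and moves points by less than $\gamma$.*

In [EK71], $\delta$ depends on $C$. To remove this dependence, enlarge $C$ to a union of cubes of a fixed fine grid. There are only finitely many such unions.

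**Theorem 5 (Moise [Moi77]).** *If $m\le3$, every PL structure on an open subset of an $m$-manifold extends to the whole manifold.*

This follows from Moise's triangulation and approximation theorems. Give the manifold some PL structure. Approximate the identity of the open subset by a PL homeomorphism from the given structure to this one, with an error that tends to zero at the frontier. Then extend by the identity and pull back.

**Theorem 6 (Kirby and Siebenmann [KS77, Essay IV, §10]).** *Let $V$ be a manifold of dimension at least five. A class $\mathrm{ks}(V)\in H^4(V;\mathbb F_2)$ vanishes if and only if $V$ has a PL structure. Let $N$ be a finite cubical complex topologically embedded in $V$.*

1. *A PL structure near the boundary of a $k$-cube extends near the cube if $k\ne4$. For $k=3$, there are two extensions whose difference is the non-zero element of $\mathbb F_2$.*
2. *Given a PL structure near the 3-skeleton, put $z(c)=0$ if it extends near the 4-cube $c$, and $z(c)=1$ otherwise. Then $z$ is a cocycle representing $\mathrm{ks}(V)|_N$.*
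3. *Switching to the other extension on the support of a 3-cochain $x$ adds its coboundary $\delta x$ to $z$.*

Here an extension agrees with the given structure near the boundary of the cube. These statements are the cellular obstruction theory of the fibration $BPL\to BTOP$, whose fibre is a $K(\mathbb Z/2,3)$. The relative classification theorem [KS77, Essay IV, Thm. 10.1] transfers them to PL structures. Since complexes are absolute neighbourhood retracts, lifts over a subcomplex and lifts near it have the same homotopy theory.

A PL structure on an open subset of $U\times\mathbb R^s$ is a *product near $C\subset U$* if, near $C\times\{0\}$, it is the product of a PL structure on an open subset of $U$ with the standard one on $\mathbb R^s$.

**Theorem 7 (Local product structure theorem [KS77, Essay I, Thm. 5.2]).** *Let $\dim U\ge5$ and let $C,D\subset U$ be closed. Let $\Theta$ be a PL structure on a neighbourhood $O$ of $U\times\{0\}$ in $U\times\mathbb R^s$ that is a product near $C$. For every neighbourhood $O'\subset O$ of $D\times\{0\}$, some PL structure on $O$ agrees with $\Theta$ outside $\overline{O'}$ and is a product near $C\cup D$.*

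## 3 Types and approximate charts

In this section and in the proof of Theorem 11, a *constant* depends only on $m$ and $\omega$, and not on $\varepsilon$. We write $o(1)$ for a quantity that tends to zero with $\varepsilon$, uniformly over all instances. We take $\varepsilon$ rational and sufficiently small.

### 3.1 Landmarks and types

Scan $W$ in order, and keep a point if its $a$-value to every point already kept exceeds $2\varepsilon$. The points kept form the set $L$ of *landmarks*. By (1), $L$ is $\omega^{-1}(\varepsilon)$-separated and $o(1)$-dense.

Fix a rational constant $A>0$ with $\omega(A)\le1/4$, and put $\rho=\omega^{-1}(A/2)$. The graph $G$ joins two landmarks when $a\le A$, and labels the edge by $\lceil a/\varepsilon\rceil$. Adjacent landmarks are at distance at most $1/2$, and distinct landmarks at distance at most $\rho$ are adjacent. A packing argument in the charts $\theta_p$ bounds the degree of $G$ in terms of $m$, $\omega$ and $\varepsilon$.

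**Definition 8 (Type).** The *$R$-type* of a landmark $p$ is the isomorphism class of the subgraph induced on the vertices within $R$ edges of $p$, with its root $p$, its labels, and the order inherited from $W$.

For fixed $\varepsilon$ and $R$ there are finitely many types. Suppose that landmarks $p\in M$ and $p^*\in M^*$, from possibly different instances, have the same $R$-type. The isomorphism is then unique, and we call the image $x^*$ of a vertex $x$ its *twin*. Twin edges carry the same label, so (1) gives
$$d(x^*,y^*)\le\omega\big(\omega(d(x,y))+2\varepsilon\big)+\varepsilon\qquad\text{whenever } d(x,y)\le\rho. \tag{2}$$
The same holds with the two instances exchanged.

### 3.2 Charts predicted by the type

The type of a landmark predicts a chart up to a small error.

**Lemma 9 (Approximate charts).** *There is a modulus $\omega'$, independent of $\varepsilon$, such that every landmark $p$ can be given a map $\chi_p:\overline{\mathbb B}_4\to L$ and an $\omega'$-embedding $\phi_p:\overline{\mathbb B}_4\to B(p,\rho/4)$ with the following properties.*

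1. *The map $\chi_p$ takes its values among $p$ and its neighbours, sends $0$ to $p$, and depends only on the 1-type of $p$.*
2. *For all $u$, $d(\phi_p(u),\chi_p(u))=o(1)$.*

*Proof.* Fix a constant $\lambda$ with $\omega(\omega(\omega(4\lambda)))<\rho/8$. For each 1-type choose a representative $(M^*,p^*)$, and let $\chi^*(u)$ be a landmark nearest to $\theta_{p^*}(\lambda u)$. This landmark is $p^*$ or one of its neighbours. For any $p$ of this type, let $\chi_p(u)$ be the twin of $\chi^*(u)$.

By (2), $\chi_p(u)$ is within $\rho/8+o(1)$ of $p$. So (2) applies in both directions to all pairs of values. Hence $f=\theta_p^{-1}\chi_p$ satisfies
$$|f(u)-f(v)|\le\omega''(|u-v|)+o(1),\qquad |u-v|\le\omega''(|f(u)-f(v)|)+o(1),$$
for a modulus $\omega''$ independent of $\varepsilon$.

By the Arzelà–Ascoli argument, every sequence of such maps with $\varepsilon\to0$ has a subsequence that converges uniformly to an $\omega''$-embedding $\overline{\mathbb B}_4\to\overline{\mathbb B}_1$. Therefore $f$ is $o(1)$-close to such an embedding $f'$. Take $\phi_p=\theta_pf'$. ∎

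Let $p$ and $p^*$ have the same 2-type, and let $q$ be adjacent to $p$. Lemma 9 and (2) give
$$d(\phi_p(u),\phi_q(v))=o(1)\quad\Longleftrightarrow\quad d(\phi_{p^*}(u),\phi_{q^*}(v))=o(1). \tag{3}$$
This remains true if the charts are replaced by $o(1)$-close ones.

**Lemma 10 (Interior points).** *For every $\mu>0$ there is $c(\mu)>0$, independent of $\varepsilon$, with the following property. If an embedding $\psi:\overline{\mathbb B}_4\to M$ is $o(1)$-close to $\phi_p$ and $|u|+\mu\le4$, then*
$$B(\psi(u),c(\mu))\subset\psi(B(u,\mu)).$$

*Proof.* Put $x=\psi(u)$. The image of the sphere $\partial B(u,\mu)$ stays at distance at least $c'=\omega'^{-1}(\mu)/2$ from $x$. By invariance of domain, $\psi(B(u,\mu))$ is open and its frontier lies in that image.

Choose $c<1$ with $\omega(\omega(c))<c'$. Every point of $B(x,c)$ is joined to $x$ inside $B(x,c')$ by the image of a segment under $\theta_x$. This path cannot leave $\psi(B(u,\mu))$. ∎

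### 3.3 Centres and colours

Fix a rational constant $A'\in(0,1)$ with $\omega(A')<c(1/2)/2$. Repeat the greedy selection inside $L$ with threshold $A'$, and call the result the set $P$ of *centres*.

By Lemma 10, the images of $\mathbb B_1$ under the charts $\phi_p$, $p\in P$, cover $M$. Charts of non-adjacent centres have disjoint images. Both statements persist under $o(1)$ perturbations.

The centres are separated by a constant, so each is adjacent to a constant number of others. We colour them greedily with colours $1,\dots,J$, so that each centre and its adjacent centres have pairwise distinct colours. The number $J$ is a constant. From now on, types also record the centres and their colours.

## 4 Stability and the finite atlas

By (3), the types determine the transition functions approximately. Our main structural result corrects the charts so that the types determine them exactly. It holds in every dimension.

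**Theorem 11 (Finite atlas).** *Let $\eta>0$ and let $\varepsilon$ be sufficiently small. There are an integer $R$ and a number $\beta_0>0$ such that every $\varepsilon$-instance has open embeddings $\psi_p:\mathbb B_2\to M$, $p\in P$, with the following properties.*

1. *The sets $\psi_p(\mathbb B_1)$ cover $M$, and charts of non-adjacent centres have disjoint images.*
2. *If $|u-v|\le\beta_0$, then $d(\psi_p(u),\chi_p(v))<\eta$.*
3. *For adjacent centres $p$ and $q$, the set $\{(u,v):\psi_p(u)=\psi_q(v)\}$ depends only on the $R$-type of $p$ and on the position of $q$ in it.*

*Proof.* Put $t_j=3-j/J$. We treat the colours in turn, for all instances at once, and maintain the following statement.

> Every centre $q$ of colour at most $j$ has an embedding $\psi_q:\overline{\mathbb B}_4\to M$ that is $o(1)$-close to $\phi_q$. For adjacent centres $q,q'$ of colour at most $j$, the relation $\psi_q(u)=\psi_{q'}(v)$ on $\mathbb B_{t_j}\times\mathbb B_{t_j}$ is determined by the $R_j$-type of $q$.

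It is vacuous for $j=0$, where we take $R_0=1$. Assume it for $j-1$, and let $p$ have colour $j$. Let $(M^*,p^*)$ be a representative, fixed once and for all, of the $(R_{j-1}+2)$-type of $p$. Write $\phi=\phi_p$ and $\phi^*=\phi_{p^*}$, and let $q$ range over the centres of smaller colour adjacent to $p$.

**Step 1: comparison with the representative.** By the inductive hypothesis, the maps $\psi_q\psi_{q^*}^{-1}$ fit together to a homeomorphism
$$g:\ \bigcup_q\psi_{q^*}(\mathbb B_{t_{j-1}})\longrightarrow\bigcup_q\psi_q(\mathbb B_{t_{j-1}}).$$
Consider the compact set
$$C=\Big\{u\in\overline{\mathbb B}_3:\ \phi^*(u)\in\bigcup_q\psi_{q^*}(\overline{\mathbb B}_{t_j})\Big\}.$$
Choose a constant $\beta<1/2$ with $\omega'(\beta)<c(1/J)$. By Lemma 10, $\phi^*(C^\beta)$ lies in the domain of $g$.

For $u\in C^\beta$, relation (3) shows that $g\phi^*(u)$ is $o(1)$-close to $\phi(u)$. By Lemma 10 again, it lies in the image of $\phi$. Hence $e=\phi^{-1}g\phi^*$ is an embedding of $C^\beta$ that moves points by $o(1)$.

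**Step 2: correction of the chart.** Theorem 4 gives a homeomorphism $H$ that is $o(1)$-close to the identity, is supported in $\mathbb B_4$, and equals $e$ on $C$. Put $\psi_p=\phi H$. We claim that, for $u,v\in\mathbb B_{t_j}$,
$$\psi_p(u)=\psi_q(v)\quad\Longleftrightarrow\quad\phi^*(u)=\psi_{q^*}(v). \tag{4}$$

If the right side holds, then $u\in C$ and $\psi_p(u)=g\phi^*(u)=\psi_q(v)$.

Suppose that the left side holds. By (3), $\psi_{q^*}(v)$ is $o(1)$-close to $\phi^*(u)$. By Lemma 10, it equals $\phi^*(u')$ for some $u'\in\overline{\mathbb B}_3$. Then $u'\in C$, and
$$\psi_p(u')=g\phi^*(u')=\psi_q(v)=\psi_p(u).$$
So $u'=u$, which proves (4).

The right side of (4) involves only the representative, and centres of the same colour are never adjacent. The inductive statement therefore holds for $j$, with $R_j=R_{j-1}+3$.

Since $J$ is a constant, the error is still $o(1)$ after the last colour. Restrict the charts to $\mathbb B_{t_J}=\mathbb B_2$. Property 1 was noted in Section 3.3. Property 2 follows from $d(\psi_p(u),\chi_p(v))\le\omega'(|u-v|)+o(1)$. ∎

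**Corollary 12.** *In every dimension, if $\varepsilon$ is sufficiently small, two $\varepsilon$-instances with the same matrix have homeomorphic manifolds.*

*Proof.* Both manifolds are glued from the same balls by the same relations. ∎

We now fix $\varepsilon$, and write $U_p=\psi_p(\mathbb B_2)$ and $D_p=\psi_p(\overline{\mathbb B}_1)$. Suppose that $p$ and $p^*$ have the same $(R+k)$-type. Then the maps $\psi_{q^*}\psi_q^{-1}$, for the centres $q$ within $k$ edges of $p$, fit together to a homeomorphism between open subsets of $M$ and $M^*$. We call it the *transport*.

Consider a map, a subset or a PL structure that is defined for every instance. We call it *local* if, for some radius, the transport identifies its restrictions over $U_p$ and $U_{p^*}$ whenever the types of that radius agree.

**Observation 13 (Local choice).** Suppose that an object is to be chosen at each centre, that the conditions on it involve only local data within a bounded number of edges, and that some choice always exists. Then we can make the choice at one representative of each type and transport it. The result is local.

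Only finitely many choices are made over all instances. So every modulus of continuity and every neighbourhood size attached to them is uniform. The same holds if each centre carries a bounded number of extra bits, which we then regard as part of the type.

## 5 Reconstruction algorithm

**Theorem 14.** *Let $m\ne4$, let $\omega$ be a modulus, and let $\eta>0$. There are $\varepsilon>0$ and an algorithm that, given the matrix of any $\varepsilon$-instance, outputs an $\eta$-faithful triangulation with $O(n)$ simplices or correctly reports that $M$ is not triangulable.*

*For $m\le3$ it always outputs a triangulation, in time $O(n^2)$. For $m\ge5$ it takes time $O(n^2)$ plus the time to solve one linear system over $\mathbb F_2$ with $O(n)$ non-zero coefficients. The total time is therefore $O(n^3)$.*

The implied constants depend on $m$, $\omega$ and $\eta$. Denser and more accurate samples are also $\varepsilon$-instances, so the same algorithm applies to them.

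### 5.1 Outline of the algorithm

The algorithm never handles charts or homeomorphisms. They serve only to define two finite tables, indexed by types, which are part of the algorithm.

> **Algorithm 1**
>
> **Input:** the matrix $a$.
>
> 1. Compute the landmarks, the graph $G$, the centres and their colours.
> 2. If $m\ge5$, look up the linear equations of each centre in the first table, and solve the resulting system. If it has no solution, return "not triangulable". Otherwise store the values of the unknowns at their centres.
> 3. For each centre, look up in the second table a list of simplices, the labels of their vertices, and their identifications with the simplices of adjacent centres.
>
> **Output:** the union of these simplices.

### 5.2 Analysis

#### 5.2.1 Correctness of the algorithm

We first find a local PL structure and then turn it into a local triangulation.

**Lemma 15.** *If $m\le3$, the instances carry a local PL structure.*

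*Proof.* We treat the colours in turn. Suppose that a local PL structure is given on the union of the sets $U_q$ of colour less than $j$. For $p$ of colour $j$, Theorem 5 extends its restriction to the whole of $U_p$. We choose the extension by Observation 13. The sets $U_p$ of one colour are disjoint, so the extensions are compatible. ∎

In high dimensions the local choices have to be coordinated. The next lemma is proved in Appendix A.

**Lemma 16.** *If $m\ge5$, each instance has a linear system over $\mathbb F_2$ with the following properties.*

1. *Each centre carries boundedly many unknowns and equations. Its equations are determined by its type and involve only unknowns of centres within a bounded number of edges.*
2. *If $M$ is triangulable, the system is solvable.*
3. *Every solution gives a PL structure on $M$ that is local once the solution is included in the types.*

**Lemma 17.** *A local PL structure gives a local $\eta$-faithful triangulation, with boundedly many simplices in each $U_p$ that are needed to cover $D_p$.*

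*Proof.* By Observation 13, choose for each centre a compact subpolyhedron $Q_p$ with $D_p\subset Q_p\subset U_p$. Choose also a PL map $f_p:M\to\mathbb R^{2m+1}$ that is injective on $Q_p$ and has compact support in $U_p$.

Let $F:M\to(\mathbb R^{2m+1})^J$ have as its $j$-th component the sum of the maps $f_p$ of colour $j$. Then $F$ is local, PL, and injective on each $Q_p$.

Over all instances, only finitely many polyhedra occur as $F(Q_p)$ or $F(Q_p\cap Q_q)$. Fix a triangulation $\mathcal T$ of a large cube that contains all of them as subcomplexes, and pull it back to each $Q_p$. The pull-backs agree on the sets $Q_p\cap Q_q$. So they decompose $M$ into PL embedded simplices, any two of which meet in a union of common faces. After a barycentric subdivision of $\mathcal T$, this decomposition is a simplicial complex. It is compatible with the PL structure and hence combinatorial.

There are finitely many types, so we can subdivide $\mathcal T$ until the star of every vertex $\psi_p(u)\in D_p$ lies in $\psi_p(B(u,\beta_0))$. Label such a vertex by $\chi_p(u)$, using the first centre $p$ for which it lies in $D_p$. The triangulation is $\eta$-faithful by Theorem 11(2). ∎

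The first table records the equations of Lemma 16. The second records the simplices of $Q_p$, their labels, and which of them also belong to each adjacent $Q_q$. All of this is determined by the types, so both tables are finite.

If the system has no solution, $M$ is not triangulable by Lemma 16(2). In every other case, Algorithm 1 outputs the triangulation of Lemma 17.

#### 5.2.2 Complexity of the algorithm

Step 1 takes time $O(n^2)$. The graph $G$ has bounded degree, so reading a type and consulting a table take constant time. Step 3 therefore takes time $O(n)$ and produces $O(n)$ simplices. The system of Step 2 has $O(n)$ non-zero coefficients, and Gaussian elimination solves it in time $O(n^3)$. This completes the proof of Theorem 14. ∎

### 5.3 Regarding the assumptions

We have assumed that $m$ and $\omega$ are known, just as the earlier algorithms assume bounds on the dimension and the reach. The charts cannot be replaced by a bare local contractibility condition. Under such a condition, non-homeomorphic manifolds can be arbitrarily close in the Gromov–Hausdorff sense [DFW20].

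The value of $\varepsilon$ comes from compactness. We have proved that the tables exist, but we have not given a way to compute them from $\omega$. Theorem 14 thus establishes the existence of an efficient algorithm for each class of manifolds. It does not supply a practical one.

## 6 Lower bounds

Both lower bounds use manifolds assembled from finitely many kinds of pieces. Let $E$ be Freedman's closed simply connected 4-manifold with intersection form $E_8$ and signature $8$. It has $\mathrm{ks}(E)\ne0$ [Fre82, FQ90]. Let $E^\circ$ be $E$ with an open ball removed.

**Lemma 18.** *Fix a triangulated compact $m$-manifold $S$ with boundary, a compact manifold $Y$ with $\partial Y=\partial S$, and an integer $\Delta$. Consider the manifolds obtained from a closed combinatorial $m$-manifold $X$ of vertex degree at most $\Delta$ by replacing disjoint copies of $S$ with copies of $Y$.*

*These manifolds embed in Euclidean spaces so as to be $\omega$-regular for a single $\omega$. For each fixed $\varepsilon$, an $\varepsilon$-instance with $|a-\min\{d,1\}|\le\varepsilon$ can be computed in time linear in the size of $X$, if only the entries $a<1$ are listed.*

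*Proof.* Embed $X$ by sending its vertices to orthonormal vectors. Fix a map from $Y$ to the simplex spanned by the vertices of $S$ that extends the inclusion of $\partial S$. Fix also a map $Y\to\mathbb R^k$ that vanishes exactly on $\partial Y$ and is injective elsewhere. Together they embed each copy of $Y$, using $k$ new coordinates for each copy.

Call the remaining $m$-simplices and the copies of $Y$ *pieces*. Pieces with no common vertex are separated by a fixed distance. Up to isometry, there are finitely many configurations formed by a piece and the pieces sharing a vertex with it. By compactness, one rescaling makes all the manifolds regular for one modulus.

Take a fixed finite sample in the interior of each kind of piece. The entries of $a$ are then read from a finite table. ∎

**Theorem 19.** *For every $m\ge5$ there is a modulus $\omega$ with the following property. For every fixed $\varepsilon$, a linear system over $\mathbb F_2$ can be converted in linear time into an $\varepsilon$-instance whose manifold is triangulable if and only if the system is solvable.*

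*Proof.* By adding unknowns, we may assume that each equation contains between one and three unknowns, and that each unknown occurs between one and three times. Let $b_e$ be the right-hand side of equation $e$. We first take $m=5$.

For an equation with $k$ unknowns, take a block $S^1\times(S^4\text{ minus }k\text{ open balls})$. For an unknown that occurs $k$ times, take a block $(S^2\text{ minus }k\text{ open discs})\times S^3$. For each occurrence, glue the two blocks along a boundary component $S^1\times S^3$. With fixed triangulations of the blocks, this gives a combinatorial manifold of bounded degree.

Whenever $b_e=1$, replace a copy of $S^1\times D^4$ inside the block of $e$ by $S^1\times E^\circ$. Call the result $M$. Lemma 18 applies to it.

Let $\gamma_e$ be the class of the circle factor in the block of $e$. By the Mayer–Vietoris sequence, the relations among these classes in $H_1(M;\mathbb F_2)$ are generated by the sums $\sum_{e\ni x}\gamma_e$, one for each unknown $x$. Hence $\sum_eb_e\gamma_e=0$ exactly when the system is solvable.

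The manifold $M$ is PL outside the copies of $S^1\times E^\circ$. On each copy, the relative obstruction is the non-zero element of
$$H^4(S^1\times E^\circ,\partial;\mathbb F_2)\cong H_1(S^1\times E^\circ;\mathbb F_2).$$
So $\mathrm{ks}(M)$ is Poincaré dual to $\sum_eb_e\gamma_e$, and Theorem 6 gives the result.

For $m>5$, multiply every block by $S^{m-5}$. This does not affect the vanishing of $\mathrm{ks}$. ∎

In dimension four the obstacle is the size of the output, so no amount of computation helps.

**Theorem 20.** *There are a modulus $\omega$ and a number $\eta>0$ with the following property. For every $\varepsilon\le\eta$ and every computable function $T$, there is an $\varepsilon$-instance whose manifold is a triangulable 4-manifold, but which has no $\eta$-faithful triangulation with at most $T(n)$ simplices. The manifold lies in a Euclidean space, and $|a-\min\{d,1\}|\le\varepsilon$.*

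The proof is in Appendix B. We attach a 4-manifold to a word in a finitely presented group. It is triangulable if the word is trivial, and a faithful triangulation of it certifies that the word dies in every finite quotient. A computable bound on the size of these certificates would make the word problem in residually finite groups too easy.

## 7 Conclusion: only proximities required

**Proximity graphs.** For smooth or Lipschitz manifolds, one bit for each pair of points is enough. The bit may be arbitrary over a wide range of distances.

**Corollary 21.** *Let $m\ne4$, $\Lambda\ge3$ and $\eta>0$, and let $\varepsilon$ be given and sufficiently small. Let $M$ be regular for the modulus $\Lambda t$, and let $W\subset M$ be $\varepsilon$-dense. Consider any graph on $W$ that joins all pairs at distance at most $3\varepsilon$ and no pair at distance more than $\Lambda\varepsilon$. From this graph one can compute, in polynomial time, an $\eta$-faithful triangulation of $M$ whenever $M$ is triangulable.*

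*Proof.* Let $a$ be $\varepsilon$ times the graph distance, truncated at $1$. Then $\min\{d,1\}\le\Lambda a$.

If $d(x,y)<1$, the chart $\theta_x$ gives a path from $x$ to $y$ of length at most $\Lambda^2d(x,y)$. Cut it into arcs of length at most $\varepsilon$ and move their endpoints to nearby sample points. This gives $a\le\Lambda^2d+\varepsilon$, which is also true when $d\ge1$. So Theorem 14 applies with the modulus $\Lambda^2t$. ∎

**Comparison with previous works.** The algorithm of [BDGO17] has explicit constants and returns a canonical complex, the weighted witness complex. Ours has neither feature. In exchange, it removes smoothness, tolerates distortion of any fixed size, and identifies where reconstruction stops being possible.

**Open questions.** Our four-dimensional examples have non-smooth charts. We do not know whether smooth 4-manifolds can be triangulated in polynomial time from distances known up to a large constant factor. We also leave open the case of submanifolds that are only assumed to have positive $\mu$-reach [CCL09], and the problem of making the constants explicit.

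## Appendix A. Proof of Lemma 16

Put $s=(m+1)J$ and $V=M\times\mathbb R^s$. We enlarge $M\times\{0\}$ to a cubical complex inside $V$, build a PL structure near that complex, and then remove the factor $\mathbb R^s$.

### A.1 A cubical complex containing the manifold

Fix a continuous function $\kappa:\mathbb B_2\to[0,1]$ with compact support that equals $1$ on $\overline{\mathbb B}_{3/2}$. Map $M$ to $(\mathbb R^{m+1})^P$ as follows. The block of coordinates indexed by $p$ is $(\kappa(u),\kappa(u)u)$ at the point $\psi_p(u)$, and is zero outside $U_p$.

This map is an embedding, and it is local. In this appendix we identify $M$ with its image and use the Euclidean metric. Each point of $M$ has at most $J$ non-zero blocks.

Cut the ambient space into cubes along the grid $\mu\mathbb Z$, where $1/\mu$ is a large integer. For $x\in M$, let $c(x)$ be the smallest cube, of any dimension, that contains $x$. Let $N$ consist of these cubes and their faces. A coordinate that vanishes at $x$ vanishes on $c(x)$, so $\dim N\le s$.

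If $x\in D_p$, the first coordinate of block $p$ is identically $1$ on $c(x)$. We attach each cube of $N$ to the first centre whose block has this property on it. The non-zero blocks of a cube attached to $p$ belong to $p$ and its adjacent centres. So each centre has boundedly many cubes, and they are determined by its type. Observation 13 therefore applies to choices made on cubes.

**A local retraction.** Since there are finitely many types, every small subset of $M$ lies in the image of a small convex set under some $\psi_p$. This image is again small, uniformly over all instances.

We define $r:N\to M$ to be the identity on $M$, and we send each vertex of $N$ to a nearest point of $M$. Suppose that $r$ has been defined on the $(k-1)$-skeleton, and let $c$ be a $k$-cube. Then $r$ maps $\partial c\cup(c\cap M)$ to a small set. Tietze's theorem extends $r$ over $c$ with values in the image of a small convex set.

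We make these choices by Observation 13. There are at most $s$ steps, so the displacement of $r$ tends to zero with $\mu$. Fix $\mu$ so that the displacement is less than $1/2$.

**An embedding in $V$.** Let $\pi:(\mathbb R^{m+1})^P\to\mathbb R^s$ add up the blocks of each colour, and define
$$\iota:N\to V,\qquad \iota(y)=\big(r(y),\ \pi(y)-\pi(r(y))\big).$$
Suppose that $\iota(y)=\iota(y')$. Then $r(y)=r(y')$ lies in some $D_p$, and $\pi(y)=\pi(y')$. Both $y$ and $y'$ have a non-zero block $p$, so all their non-zero blocks belong to $p$ and its adjacent centres. These centres have distinct colours, and hence $y=y'$.

Thus $\iota$ is an embedding. It is local, and $\iota(x)=(x,0)$ for $x\in M$. We identify $N$ with its image, so that $M\times\{0\}\subset N\subset V$.

### A.2 The linear system

By Theorem 6(1) and Observation 13, choose PL structures near the cubes of dimensions $0$, $1$, $2$ and $3$ in turn. Each is chosen to agree with the earlier ones near the boundary of its cube. For every 3-cube, choose also a second extension with non-zero difference.

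Let $z$ be the obstruction cocycle of the first choices. Its value on a 4-cube is determined by the type of the attached centre. The system is
$$\delta x=z,$$
with one unknown for each 3-cube and one equation for each 4-cube. This gives property 1.

If $M$ is triangulable, then $\mathrm{ks}(V)=0$, so $z$ is a coboundary by Theorem 6(2). This gives property 2.

Now let $x$ be a solution, and include it in the types. Use the second extension on the support of $x$. By Theorem 6(3), the resulting structure extends near every 4-cube. By Theorem 6(1), it then extends near all higher cubes. We choose these extensions by Observation 13, in order of dimension.

Each cube now has a PL structure near it, and the structures of two cubes agree near their intersection. By compactness, there is $\alpha>0$ such that both structures are defined on the $\alpha$-neighbourhoods of their cubes and agree on the overlap of these neighbourhoods.

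One value of $\alpha$ works for all pairs in all instances. Indeed, pairs of cubes attached to equal or adjacent centres fall into finitely many types, and the other pairs are more than $1/2$ apart. The structures therefore fit together. We obtain a local PL structure $\Theta$ on $M\times\mathbb B^s_\alpha$, where $\mathbb B^s_\alpha$ is the ball of radius $\alpha$ in $\mathbb R^s$.

### A.3 Removing the Euclidean factor

Let $C_j$ be the union of the sets $D_p$ of colour at most $j$, with $C_0=\emptyset$. Suppose that $\Theta$ is local and is a product near $C_{j-1}$. For each centre $p$ of colour $j$, apply Theorem 7 with
$$U=U_p,\qquad C=C_{j-1}\cap U_p,\qquad D=D_p,$$
$$O=U_p\times\mathbb B^s_\alpha,\qquad O'=\psi_p(\mathbb B_{3/2})\times\mathbb B^s_{\alpha/2}.$$
We choose the new structure by Observation 13.

The modifications are supported in compact subsets of disjoint open sets, so they can be made simultaneously. The new structure is local and is a product near $C_j$.

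After the last colour, it is a product near $C_J=M$. Its restriction to $M\times\{0\}$ is a local PL structure on $M$. This gives property 3. ∎

## Appendix B. Proof of Theorem 20

We use three further results.

- **Freedman [Fre82, FQ90].** A closed simply connected 4-manifold with odd indefinite intersection form and $\mathrm{ks}=0$ is homeomorphic to a connected sum of copies of $\mathbb{CP}^2$ and $\overline{\mathbb{CP}}^2$.
- **Furuta [Fur01], with Donaldson [Don87] for definite forms.** A closed connected smooth spin 4-manifold with signature $\sigma\ne0$ has $b_2\ge\frac{10}{8}|\sigma|+2$. This also applies to PL 4-manifolds, because they are smoothable.
- **Kharlampovich, Myasnikov and Sapir [KMS17].** For every computable function, some finitely presented residually finite group has a word problem whose time complexity is at least that function.

The last result has the following consequence.

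> (∗) No algorithm halts on every pair consisting of a finite presentation and a word, accepts when the word is trivial, and rejects when the word is non-trivial in some finite quotient.

Indeed, the running time of such an algorithm would be bounded by a computable function of the length of its input. It would then solve the word problem of every finitely presented residually finite group within one computable bound, for all long words.

### B.1 The manifolds

Let $w$ be a word in a finitely presented group $\Gamma$. Put $\Pi=\Gamma*\langle y,z\rangle$ and $\tau=[z,[w,y]]$, where $[g,h]=ghg^{-1}h^{-1}$.

Let $\mathcal H_0$ be a spin 5-dimensional handlebody with one 0-handle, a 1-handle for each generator of $\Pi$, and a 2-handle for each relator. Then $\pi_1(\partial\mathcal H_0)=\pi_1(\mathcal H_0)=\Pi$.

Attach one more 2-handle along a loop representing $\tau$, with the framing for which the spin structure does not extend. Since $\tau$ is a commutator, no other spin structure extends either. Call the result $\mathcal H$, let $r$ be its number of 2-handles, and put
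$$X=\partial\mathcal H,\qquad M_w=X\,\#\,2rE.$$

**Lemma 22.**

1. *If $w=1$ in $\Gamma$, then $M_w$ is triangulable.*
2. *If $w$ is non-trivial in a finite quotient of $\Gamma$, then $M_w$ has a connected finite cover $\widetilde M$ such that all squares of classes in $H^2(\widetilde M;\mathbb F_2)$ vanish and $b_2(\widetilde M)<\frac{10}{8}\sigma(\widetilde M)$.*

*Proof.* 1. The last attaching circle is null-homotopic in the 4-manifold $\partial\mathcal H_0$, so it is isotopic to a trivial circle. Its framing is the non-spin one, and therefore
$$X=\partial\mathcal H_0\,\#\,\mathbb{CP}^2\,\#\,\overline{\mathbb{CP}}^2.$$
The manifold $\mathbb{CP}^2\#\overline{\mathbb{CP}}^2\#2rE$ is simply connected, odd and indefinite, and has $\mathrm{ks}=0$. It is smoothable by Freedman's theorem, and hence so is $M_w$.

2. Let $Q$ be the finite quotient. Consider the real vector space with basis $e_{x,f}$, where $x\in Q$ and $f:Q\to\{\pm1\}$. Let $f^x$ be $f$ with its value at $x$ reversed. Let $\Pi$ act by
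$$g\,e_{x,f}=e_{gx,f}\ \ (g\in\Gamma),\qquad y\,e_{x,f}=f(x)\,e_{x,f},\qquad z\,e_{x,f}=e_{x,f^x}.$$
These are signed permutation matrices, so the image of $\Pi$ is finite.

The element $[w,y]$ multiplies $e_{x,f}$ by $f(x)f(w^{-1}x)$. Since $w^{-1}x\ne x$, conjugation by $z$ reverses this sign. Hence $\tau$ acts as $-I$.

Let $\Pi'$ be the preimage of $\{\pm I\}$ in $\Pi$, and let $\nu$ be its index. It is normal and contains $\tau$. So the corresponding cover $\widetilde{\mathcal H}_0$ extends to a cover $\widetilde{\mathcal H}$ of $\mathcal H$.

The homomorphism $\Pi'\to\{\pm I\}$ is a class in $H^1(\widetilde{\mathcal H}_0;\mathbb F_2)$ that is non-zero on every lift of the last attaching circle. Twist the lifted spin structure by this class. It now extends over every lift of the last handle. Thus $\widetilde X=\partial\widetilde{\mathcal H}$ is spin.

The manifold $\widetilde X$ is a boundary, so its signature is zero. In the exact sequence
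$$H_3(\widetilde{\mathcal H},\widetilde X)\to H_2(\widetilde X)\to H_2(\widetilde{\mathcal H}),$$
both outer groups have rank at most $\nu r$. Hence $b_2(\widetilde X)\le2\nu r$.

The corresponding cover of $M_w$ is $\widetilde M=\widetilde X\#2\nu rE$. All squares in its second mod 2 cohomology vanish, because this holds for each summand. Finally $\sigma(\widetilde M)=16\nu r$ and $b_2(\widetilde M)\le18\nu r<20\nu r$. ∎

**Computing an instance.** A triangulation of $X$ can be computed from the presentation and the word, as in Markov's construction (see [FHK26]). The framings are selected by computing $w_2$.

There is a universal $\Delta$ such that $X$ is PL homeomorphic to arbitrarily large complexes of vertex degree at most $\Delta$. To see this, embed $X$ smoothly in $\mathbb R^8$ and take Whitney's triangulation at a fine scale [Whi57, Ch. IV]. Its vertex degrees are bounded in terms of the ambient dimension.

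By enumerating Pachner moves [Pac91], we can therefore find such a complex with $2r$ disjoint 4-simplices. Replacing them by coherently oriented copies of $E^\circ$ gives $M_w$. By Lemma 18, all the manifolds $M_w$ are regular for one modulus $\omega$, and an $\varepsilon$-instance on $M_w$ is computable for each fixed $\varepsilon$.

### B.2 A decidable test

Regularity gives two facts, with constants depending only on $\omega$.

- For every $t'>0$ there is $t>0$ such that each ball $B(x,t)$ contracts inside $B(x,t')$.
- There is $c>0$ such that every cover of $M_w$ has a metric for which the projection maps balls of radius $c$ isometrically onto balls. To define it, lift small distances along small paths. This is consistent because loops of diameter less than $1$ are contractible.

Choose rational numbers $t_0<\dots<t_5<\min\{c,1\}/100$ such that $B(x,12t_i)$ always contracts inside $B(x,t_{i+1}/2)$.

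Choose a rational $\eta\le t_0/10$ with the following property. Every map from the vertices of a 4-dimensional complex to $M_w$ that sends adjacent vertices within $4\eta$ of each other extends to a continuous map under which each simplex has diameter at most $t_0$. Such an $\eta$ exists by extension over one skeleton at a time. Let $\varepsilon\le\eta$.

For a complex $K$ with labels $\ell$ in $W$, let $K(x,t)$ be the full subcomplex on the vertices $v$ with $a(\ell(v),x)\le t$. We say that $(K,\ell)$ *passes the test* if the following conditions hold.

1. The complex $K$ is a closed orientable combinatorial 4-manifold.
2. The labels of adjacent vertices have $a$-value at most $3\eta$.
3. For every $x\in W$, the complex $K(x,t_0)$ is non-empty, and for $0\le i\le4$ the inclusion $K(x,10t_i)\subset K(x,t_{i+1})$ induces zero on reduced integral homology.

The test is decidable, since the 3-sphere can be recognized [Tho94].

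Every $\eta$-faithful triangulation passes the test. Only the last part of condition 3 needs an argument. If $h$ is the homeomorphism, then
$$h(K(x,10t_i))\subset B(x,12t_i)\qquad\text{and}\qquad B(x,t_{i+1}/2)\subset h(K(x,t_{i+1})),$$
so the inclusion is null-homotopic.

**Lemma 23.** *If $(K,\ell)$ passes the test, then every connected finite cover of $M_w$ receives a homology isomorphism from a closed PL 4-manifold.*

*Proof.* Extend $\ell$ to $g:|K|\to M_w$, with simplices of diameter at most $t_0$. We first treat the trivial cover.

The homology of $M_w$ is computed by the singular simplices $\sigma$ of diameter at most $t_0$. For each of them, choose $x_\sigma\in W$ within $\varepsilon$ of its first vertex. We define a chain map $s$ from these chains to the simplicial chains of $K$, in degrees up to five, such that $s(\sigma)$ is supported in $K(x_\sigma,t_{\dim\sigma})$.

For a point $\sigma$, take any vertex of $K(x_\sigma,t_0)$. For an $(i+1)$-simplex $\sigma$, the chain $s(\partial\sigma)$ is a reduced cycle in $K(x_\sigma,10t_i)$. By condition 3 it bounds in $K(x_\sigma,t_{i+1})$, and we let $s(\sigma)$ be such a filling.

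The same induction gives a chain homotopy $D$ between $sg$ and the identity. For an ordered $i$-simplex $\xi$ of $K$, the chain $\xi-sg\xi-D\partial\xi$ is a reduced cycle in $K(x_{g\xi},10t_i)$. We let $D\xi$ be a filling in $K(x_{g\xi},t_{i+1})$.

Thus $g_*$ is split injective in every degree. It follows that $K$ is connected and that $g$ has degree $\pm1$. A map of degree $\pm1$ is surjective on homology, so $g_*$ is an isomorphism.

Each step of this construction takes place in a ball of radius less than $c$. It can therefore be repeated in any finite cover of $M_w$ and the cover of $K$ pulled back by $g$. ∎

### B.3 End of the proof

Suppose that the theorem fails for this $\omega$ and $\eta$, for some $\varepsilon\le\eta$ and some computable $T$. Given a presentation and a word $w$, compute the instance on $M_w$. List all labelled complexes with at most $T(n)$ simplices, and accept if one of them passes the test. This algorithm always halts.

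If $w=1$, then $M_w$ is triangulable by Lemma 22(1). By assumption it has an $\eta$-faithful triangulation with at most $T(n)$ simplices, so the algorithm accepts.

Suppose that $w$ is non-trivial in a finite quotient and that the algorithm accepts. By Lemma 23, some closed PL 4-manifold has the same cohomology rings as the cover $\widetilde M$ of Lemma 22(2). This manifold is spin by Wu's formula, and it violates Furuta's inequality. So the algorithm must reject.

This contradicts (∗). ∎
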